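# Tight gaps and products of countable Fréchet spaces: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow proved that a tight $\omega^\omega$-gap together with $\mathfrak b=\mathfrak c$ yields two countable Fréchet spaces whose product is not M-separable. He also proved that such a gap is consistent with Martin's Axiom and arbitrarily large continuum. We give short proofs of both results. Hausdorff examples can be written down directly from the gap, with no cardinal assumption, and a general refinement lemma makes them zero-dimensional when $\mathfrak b=\mathfrak c$. We also simplify Dow's positive theorem on $\sigma$-linked forcing, and show that its iterated form needs an assumption on the ground model.

## 1. Introduction

All spaces are Hausdorff. A space is *Fréchet* if every point in the closure of a set is the limit of a sequence from that set. It is *M-separable* if for all dense sets $D_n$ $(n\in\omega)$ there are finite $F_n\subseteq D_n$ with dense union. We write $A\subseteq^*B$ when $A\setminus B$ is finite. An infinite set *converges* to $x$ if it is almost contained in every neighbourhood of $x$. Ideals contain all finite sets.

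Let $N=\omega\times\omega$, with columns $E_n=\{n\}\times\omega$. A subset of $N$ is *thin* if it meets every column in a finite set. Equivalently, it is contained in some $f^\downarrow=\{(n,m):m<f(n)\}$. A set is *wide* if it meets infinitely many columns in infinite sets. A *tight gap* is a pair of ideals $\mathcal I_0,\mathcal I_1$ of thin sets such that:

- **(G1)** $a_0\cap a_1$ is finite whenever $a_0\in\mathcal I_0$ and $a_1\in\mathcal I_1$;
- **(G2)** every thin set has the form $a_0\cup a_1$ with $a_i\in\mathcal I_i$;
- **(G3)** every wide set contains an infinite member of each $\mathcal I_i$.

This is a rewording of Dow's definition of a tight $\omega^\omega$-gap [6, Definition 3.1].

### Previous results

Barman and Dow showed that separable Fréchet spaces are M-separable. They also showed that a product of two countable Fréchet spaces can fail to be M-separable under CH, but not under PFA [3, 4]. The positive result follows already from OCA; see [6, §1]. Bardyla, Maesano and Zdomskyy [2] obtained a counterexample in a model of $\mathrm{MA}+\mathfrak c=\omega_2$. Dow [6] removed the restriction on $\mathfrak c$ by using tight gaps, and obtained positive results for $\sigma$-linked extensions.

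I know of no proofs of these theorems of Dow other than the original ones. Bannister and Moore [1, §5] give a related iteration, which produces a nontrivial coherent family together with $\mathrm{MA}(\sigma\text{-linked})$ rather than full MA.

### Results

**Theorem 1.** *Suppose there is a tight gap.*

*(a) There are two countable Fréchet spaces whose product is not M-separable.*

*(b) If $\mathfrak b=\mathfrak c$, the spaces can be taken zero-dimensional.*

**Theorem 2.** *If $\kappa=\kappa^{<\kappa}>\omega_1$, then some ccc poset forces MA, $\mathfrak c=\kappa$, and the existence of a tight gap.*

Theorem 1(b) is [6, Theorem 3.3], including the zero-dimensionality given by Dow's construction. Theorem 2 is [6, Lemma 3.2]. Theorem 1(a), which drops $\mathfrak b=\mathfrak c$, is new.

Dow builds both topologies together along a scale, with eight inductive hypotheses and a case analysis of the gap inside the recursion. Here the two topologies are defined by a formula. Recursion enters Theorem 1 only through Lemma 6, which concerns a single space and mentions neither gaps nor products. In Theorem 2, the conditions that extend the gap are just partial functions, and the chain condition follows from one observation applied twice.

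We also treat the second result of [6].

**Theorem 3.** *(a) Let $X,Y$ be Fréchet spaces on $\omega$, let $D_n$ $(n\in\omega)$ be dense in $X\times Y$, and let $(x,y)\in X\times Y$. Suppose a $\sigma$-linked poset adds a dominating real $f$. In the extension, take any topologies on $X$ and $Y$ in which the ground-model sequences converging to $x$ and to $y$ still do so. Then $(x,y)$ is in the closure of $\bigcup_n\bigl(D_n\cap[0,f(n)]^2\bigr)$.*

*(b) Let $\kappa>\omega_1$ be regular, with $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. Consider a finite support iteration of length $\kappa$ of $\sigma$-linked posets of size less than $\kappa$, which adds dominating reals cofinally often. It forces that every product of two countable Fréchet spaces is M-separable.*

Part (a) is [6, Theorem 4.4]. An ultrafilter argument replaces the open colourings, proper forcing and Luzin gaps used there.

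Part (b) covers the standard iteration for $\mathrm{MA}(\sigma\text{-linked})$. In [6, Theorem 4.1] that case is stated with only $\kappa^{<\kappa}=\kappa>\omega_1$ as an explicit hypothesis, and the deduction from (a) is left implicit. Our deduction uses $\lambda^{\aleph_0}<\kappa$. Some extra assumption is necessary, because over an arbitrary ground model the statement is false.

**Proposition 4.** *Let $V$ be the model constructed for Theorem 2, so that $\kappa^{<\kappa}=\kappa$ in $V$. Force over $V$ with any finite support iteration of $\sigma$-linked posets that forces $\mathfrak p=\mathfrak c=\kappa$. In the extension there are two countable zero-dimensional Fréchet spaces whose product is not M-separable.*

I do not claim that the assumption in Theorem 3(b) is optimal. For example, the case $\kappa=\aleph_{\omega+1}$ over a model of GCH is not decided here.

Theorem 1 is proved in §§2–3 and Theorem 2 in §4. These sections do not depend on the later ones.

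## 2. The spaces

Map $N$ into $\mathbb Q^2$ so that both coordinate maps are injective and every column has dense image. To do this, assign the rational open boxes to the points of each column. Then place the points one at a time in their boxes, avoiding the finitely many coordinates already used.

The coordinate maps induce metrizable topologies $\rho_0,\rho_1$ on $N$. For $x,y\in N$ and $n\in\omega$, choose an infinite set
$$L(x,y,n)\subseteq E_n$$
that converges to $x$ in $\rho_0$ and to $y$ in $\rho_1$. Put $\Delta_n=\{(z,z):z\in E_n\}$. Dense diagonals of this kind are also the starting point in [2] and [6].

**Lemma 5.** *Let $\sigma_0,\sigma_1$ be topologies on $N$. Suppose that every $\Delta_n$ is dense in their product, and that every thin set is the union of a $\sigma_0$-closed set and a $\sigma_1$-closed set. Then the product is not M-separable.*

*Proof.* A union of finite sets $F_n\subseteq\Delta_n$ is the diagonal of a thin set $a_0\cup a_1$, where $a_i$ is $\sigma_i$-closed. It misses the nonempty open set $(N\setminus a_0)\times(N\setminus a_1)$. ∎

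For a topology $\rho$ and an ideal $\mathcal I$, let $\rho[\mathcal I]$ be the topology with base
$$\{U\setminus a:U\in\rho,\ a\in\mathcal I\}.$$
A set converges to $x$ in $\rho[\mathcal I]$ exactly when it converges to $x$ in $\rho$ and meets every member of $\mathcal I$ in a finite set.

**Proof of Theorem 1(a).** Let
$$\tau_0=\rho_0[\mathcal I_0],\qquad \tau_1=\rho_1[\mathcal I_1].$$
Members of $\mathcal I_i$ are thin, so $L(x,y,n)$ converges to $x$ in $\tau_0$ and to $y$ in $\tau_1$. Hence every $\Delta_n$ is dense. By (G2) and Lemma 5, the product is not M-separable.

By symmetry, it remains to show that $\tau_0$ is Fréchet. Let $x\notin A$ be in the $\tau_0$-closure of $A$. By (G1), it suffices to find a subset of $A$ that $\rho_0$-converges to $x$ and either lies in one column or belongs to $\mathcal I_1$.

If $x$ is in the $\rho_0$-closure of some $A\cap E_n$, we are done. Otherwise let $(U_k)$ be a decreasing $\rho_0$-base at $x$. Each column misses $A\cap U_k$ for all large $k$, so one of the following holds.

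*Some $A\cap U_k$ is thin.* Write it as $a_0\cup a_1$ with $a_i\in\mathcal I_i$. Since $a_0$ is $\tau_0$-closed, $x$ is in the closure of $a_1$. So a subset of $a_1$ converges to $x$ in $\rho_0$.

*Every $A\cap U_k$ is wide.* Choose $n_0<n_1<\cdots$ with $A\cap U_k\cap E_{n_k}$ infinite. By (G3), the union of these sets contains an infinite $S\in\mathcal I_1$. Since $S$ is thin, $S\subseteq^*U_k$ for every $k$. ∎

## 3. Zero-dimensional refinements

The diagonal argument in Step 1 below adapts one from [5]; compare [6, Proposition 2.2]. Steps 2 and 3 follow [6, Proposition 2.1] and [2, §3]. The new point is to use only sequences that converge in a given Fréchet topology. The resulting topology then refines the given one automatically.

**Lemma 6** ($\mathfrak b=\mathfrak c$)**.** *Let $\rho\subseteq\tau$ be topologies on a countably infinite set $X$, with $\rho$ metrizable and $\tau$ Fréchet. Let $\mathcal L$ be a countable family of $\rho$-convergent sets. Then there is a zero-dimensional Fréchet topology $\sigma\supseteq\tau$ in which every $\tau$-convergent subset of a member of $\mathcal L$ still converges.*

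*Proof.* All topologies below contain $\rho$, so the limit of a convergent set does not depend on the topology. We use the definition of $\mathfrak b$ in this form:

> $(*)$ Given fewer than $\mathfrak b$ sequences $(F^\xi_n)_n$ of finite subsets of $X$, there are finite sets $F_n$ such that, for each $\xi$, we have $F_n^\xi\subseteq F_n$ for almost all $n$.

We build increasing zero-dimensional topologies $\sigma_\alpha$ of weight at most $|\alpha|+\aleph_0$, and increasing families $\mathcal S_\alpha$, for $\alpha\le\mathfrak c$. At stage $\alpha$, call a set *good* if it converges in both $\tau$ and $\sigma_\alpha$. We require that every member of $\mathcal S_\alpha$ be good.

Let $\sigma_0=\rho$, which is zero-dimensional because $X$ is countable. Let $\mathcal S_0$ consist of the $\tau$-convergent subsets of members of $\mathcal L$. At limit stages take the generated topology and the union of the families. This preserves the requirement.

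List all pairs $(x,A)$ with $A\subseteq X$ and $x\in X\setminus A$ in order type $\mathfrak c$. At stage $\alpha$, take the $\alpha$-th pair and put
$$C=A\cup\{\lim T:T\subseteq A\text{ is good}\}.$$
If $x\in C$, add to $\mathcal S_\alpha$ one good $T\subseteq A$ with limit $x$, and keep the topology. If $x\notin C$, keep $\mathcal S_\alpha$ and add one clopen set separating $x$ from $A$, as follows.

*Step 1. A good set with limit $y\notin C$ meets $C$ in a finite set.*

Such a set meets $A$ finitely, since $y\notin C$. Suppose it contains distinct points $y_n\in C\setminus A$ $(n\in\omega)$. Choose good sets $T_n\subseteq A$ with limits $y_n$. For every basic $\sigma_\alpha$-neighbourhood $B$ of $y$, the set $T_n\setminus B$ is finite for almost all $n$. By $(*)$, we can delete finitely many points from each $T_n$ so that every such $B$ contains almost all of the sets $T_n$.

Now $y$ is in the $\tau$-closure of $\bigcup_nT_n$. As $\tau$ is Fréchet, some $T\subseteq\bigcup_nT_n$ converges to $y$ in $\tau$. Each $T\cap T_n$ is finite, because $y_n\neq y$. Hence $T\subseteq^*B$ for every $B$ as above. So $T$ is good and $y\in C$, a contradiction.

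*Step 2. There are pairwise disjoint sets $S_y$ $(y\in X)$ such that $S_y$ almost contains every member of $\mathcal S_\alpha$ with limit $y$, and $S_y\cap C=\emptyset$ when $y\notin C$.*

Fix a $\rho$-base $X=V_0\supseteq V_1\supseteq\cdots$ at $y$. Consider the sets with limit $y$ that belong to $\mathcal L$ or were added at earlier successor steps. There are fewer than $\mathfrak b$ of them, and each meets every $V_n\setminus V_{n+1}$ finitely. By $(*)$, there are finite $F_n\subseteq V_n\setminus V_{n+1}$ whose union $S_y$ almost contains them all.

Each $S_y$ is finite or $\rho$-converges to $y$. So these countably many sets are almost disjoint, and finite deletions make them disjoint. For $y\notin C$, Step 1 lets us replace $S_y$ by $S_y\setminus C$.

*Step 3. The clopen set.*

Let $U$ be the smallest set such that $x\in U$ and $S_y\subseteq U$ for all $y\in U$. The set $X\setminus C$ has both properties, so $U\cap A=\emptyset$. Also $U=\{x\}\cup\bigcup_{y\in U}S_y$, so $S_z\cap U\subseteq\{x\}$ for $z\notin U$. Thus declaring $U$ clopen keeps every member of $\mathcal S_\alpha$ convergent. This defines $\sigma_{\alpha+1}$.

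Finally, let $\sigma=\sigma_{\mathfrak c}$. Suppose $x\notin A$ is in the $\sigma$-closure of $A$. At the stage for $(x,A)$ we must have added a subset of $A$, and it converges to $x$ in both $\sigma$ and $\tau$. Hence $\sigma$ is Fréchet, and $\sigma$-closures are contained in $\tau$-closures. The latter means that $\sigma\supseteq\tau$. ∎

**Proof of Theorem 1(b).** For $i=0,1$, apply Lemma 6 to $\rho_i\subseteq\tau_i$ and the family of all $L(x,y,n)$. These sets keep their limits, so every $\Delta_n$ remains dense. Members of $\mathcal I_i$ remain closed in the $i$-th topology. Apply Lemma 5. ∎

## 4. A tight gap with Martin's Axiom

We prove Theorem 2. Like Dow, we follow Laver's method [8] of repeatedly filling a generic gap. The filling poset is a form of Kunen's gap-splitting poset; compare [1, §4].

Identify partial functions from $N$ to $2$ with their graphs. Two of them *agree* if their union is a function. Let $\mathbb E$ be the countable group of finitely supported functions $N\to2$, with addition mod 2. For $e\in\mathbb E$, the sum $q+e$ is taken on $\operatorname{dom}q$. Note that $q+e$ agrees with $q'$ if and only if $q$ agrees with $q'+e$.

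### The iteration

Define a finite support iteration $(P_\alpha)_{\alpha\le\kappa}$ as follows. For even $\beta$, step $\beta$ adds a function $h_\beta:N\to2$. Step $\beta+1$ forces with a ccc poset of size less than $\kappa$, supplied by the usual bookkeeping for MA, and then adds a Hechler real $f_\beta$. Put
$$K_\beta=f_\beta^\downarrow,\qquad \varphi_\beta=h_\beta{\restriction}K_\beta .$$

Step $0$ is trivial, and $h_0=0$. For even $\beta>0$, step $\beta$ forces with
$$Q_\beta=\{q:q\text{ is a partial function }N\to2,\ q\subseteq^*\varphi_\xi\text{ for some even }\xi<\beta\},$$
ordered by extension. The union of the generic filter is the total function $h_\beta$.

By induction, the $\varphi_\beta$ are $\subseteq^*$-increasing. Indeed, for even $\xi<\beta$, every $q\in Q_\beta$ extends to the condition $q\cup\varphi_\xi{\restriction}(K_\xi\setminus\operatorname{dom}q)$, which almost contains $\varphi_\xi$. Thus $\varphi_\xi\subseteq^*h_\beta$, and also $K_\xi\subseteq^*K_\beta$. It follows that two conditions of $Q_\beta$ are compatible exactly when they agree.

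The poset $Q_\beta$ is closed under $q\mapsto q+e$, and the conditions
$$[\xi,e,F]=(h_\xi+e){\restriction}(K_\xi\cup F)\qquad(\xi<\beta\text{ even},\ e\in\mathbb E,\ F\subseteq N\text{ finite})$$
are dense in it. We use the same notation for their canonical $P_{\xi+2}$-names.

**Lemma 7.** *Every $P_\alpha$ is ccc.*

*Proof.* By induction, it suffices to show that $P_{\lambda+1}$ is ccc when $\lambda>0$ is even and $P_\lambda$ is ccc. If $\lambda$ is a successor or has countable cofinality, countably many $\xi$ suffice in the dense set above, so $Q_\lambda$ has a countable dense subset. Assume therefore that $\operatorname{cf}\lambda>\omega$.

Densely many $p\in P_{\lambda+1}$ have a *chain*: even ordinals $\lambda=\beta_0>\beta_1>\dots>\beta_k=0$ with
$$p(\beta_j)=[\beta_{j+1},e_j,F_j]\qquad(j<k).$$
To obtain one, strengthen $p{\restriction}\lambda$ to decide a triple whose condition extends $p(\lambda)$, and replace $p(\lambda)$ by that condition. Repeat at $\beta_1$, and so on. The ordinals decrease, so the process stops. We count the chain as part of the support of $p$.

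Suppose $1\le j<k$ and $u\in Q_{\beta_j}$ is forced to agree with $p(\beta_j)$. Strengthening this coordinate to $p(\beta_j)\cup u$ forces $u\subseteq h_{\beta_j}$. It therefore forces $u+e_{j-1}$ to agree with $p(\beta_{j-1})$, which is a restriction of $h_{\beta_j}+e_{j-1}$. Repeating this up the chain gives, for every $m<k$:

> $(\dagger)$ Let $s\in P_\lambda$ coincide with $p$ at $\beta_1,\dots,\beta_m$. Suppose $s{\restriction}\beta_m$ forces that $u\in Q_{\beta_m}$ agrees with $p(\beta_m)$. By strengthening $s$ only at $\beta_1,\dots,\beta_m$, we can force $u+e_0+\dots+e_{m-1}$ to agree with $p(\lambda)$.

Now take $\omega_1$ conditions with chains. After thinning out, there is an even $\mu$ with $0<\mu<\lambda$ such that the parts of their supports in $[\mu,\lambda)$ form successive blocks, possibly empty. To see this, make the supports below $\lambda$ the same size and enumerate them increasingly. Let $\mu$ lie above all values in those positions whose values are bounded in $\lambda$. If any position remains, the first such position is unbounded, and we choose the blocks recursively, using $\operatorname{cf}\lambda>\omega$.

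For each of these conditions $p$, let $m$ be largest with $\beta_m\ge\mu$. Then $t=p(\beta_m)$ is a $P_\mu$-name for an element of $Q_\mu$. Thin out again so that $d=e_0+\dots+e_{m-1}$ is the same for all the conditions.

Since $P_{\mu+1}$ is ccc, two of the pairs $(p{\restriction}\mu,t)$ are compatible. So we have conditions $p,p'$, with the block of $p$ first, and $r\le p{\restriction}\mu,\ p'{\restriction}\mu$ in $P_\mu$ forcing that $t$ and $t'$ agree. Here primes denote the data of $p'$. Let
$$s=r\cup p{\restriction}[\mu,\lambda)\cup p'{\restriction}[\mu,\lambda).$$

Apply $(\dagger)$ to $p$ with $u=t'$. The resulting condition forces that $t'+d$ agrees with $p(\lambda)$, that is,
$$p(\lambda)+d\ \text{ agrees with }\ t'=p'(\beta'_{m'}).$$
Since $\beta_1<\beta'_{m'}$, both sides are $P_{\beta'_{m'}}$-names for elements of $Q_{\beta'_{m'}}$. So the restriction of our condition to $\beta'_{m'}$ already forces this statement. The block of $p'$ is unchanged.

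Now apply $(\dagger)$ to $p'$ with $u=p(\lambda)+d$. We obtain a common extension of $p{\restriction}\lambda$ and $p'{\restriction}\lambda$ forcing that $p(\lambda)+d+d=p(\lambda)$ agrees with $p'(\lambda)$. Hence $p$ and $p'$ are compatible. ∎

**Proof of Theorem 2.** The iteration is ccc, its iterands have size at most $\kappa$, and $\kappa^{<\kappa}=\kappa$. So the usual bookkeeping [7, Chapter VIII] gives MA and $\mathfrak c=\kappa$. In the extension $V[G]$, put
$$\mathcal I_i=\{a\subseteq N:a\subseteq^*\varphi_\beta^{-1}(i)\text{ for some even }\beta<\kappa\}.$$
Since the $\varphi_\beta$ are $\subseteq^*$-increasing, these are ideals of thin sets satisfying (G1). Every thin set is almost contained in some $K_\beta$, which gives (G2).

For (G3), let $W$ be wide, and choose an even $\beta$ with $W\in V[G_\beta]$. In $V[G_{\beta+2}]$, choose an infinite thin $T\subseteq W\setminus K_\beta$. Each condition of $Q_{\beta+2}$ is defined at only finitely many points of $T$. By genericity, $h_{\beta+2}$ takes each value infinitely often on $T$. Since $T\subseteq^*K_{\beta+2}$, the set $T$ contains an infinite member of each $\mathcal I_i$. ∎

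MA implies $\mathfrak b=\mathfrak c$, so Theorem 1(b) applies in this model.

## 5. The $\sigma$-linked extensions

A set $C$ *separates* a pair $(a,b)$ if $a\subseteq^*C$ and $b\cap C$ is finite. Let $\mathcal A,\mathcal B$ be families of subsets of a countable set. They are *separated* if one set separates all pairs in $\mathcal A\times\mathcal B$. They are *countably separated* (compare [9]) if some countable family contains a separator for each such pair.

The following is a standard kind of preservation argument.

**Lemma 8.** *If $\mathcal A,\mathcal B$ are not countably separated, then they remain unseparated after any finite support iteration of $\sigma$-linked posets.*

*Proof.* First, any set of at most $\mathfrak c$ conditions is a countable union of linked sets. To see this, fix names for partitions of the iterands into countably many linked pieces. By induction on the length, densely many $p$ have the property that, for each $\alpha$ in the support, $p{\restriction}\alpha$ decides the index $k_p(\alpha)$ of the piece containing $p(\alpha)$. Two such conditions $p,q$ are compatible if $k_p\cup k_q$ is a function, by induction on the coordinates.

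Extend the given conditions to conditions of this kind. Their supports lie in a set $\Gamma$ of size at most $\mathfrak c$. By the Hewitt–Marczewski–Pondiczery theorem, $\omega^\Gamma$ is separable. So countably many functions $\Gamma\to\omega$ suffice to extend all the $k_p$. This proves the assertion.

Now suppose $p$ forces that $\dot C$ separates $\mathcal A,\mathcal B$. For each pair $(a,b)$, choose $p_{ab}\le p$ and a finite set $F_{ab}$ such that $p_{ab}$ forces
$$a\setminus F_{ab}\subseteq\dot C\quad\text{and}\quad(b\setminus F_{ab})\cap\dot C=\emptyset.$$
Divide the pairs into countably many classes $R$, on each of which the $p_{ab}$ are pairwise compatible and $F_{ab}$ is a fixed set $F$. If $(a,b),(a',b')\in R$, then $a\setminus F$ is disjoint from $b'$. So $\bigcup\{a\setminus F:(a,b)\in R\}$ separates every pair in $R$. Thus $\mathcal A,\mathcal B$ are countably separated, a contradiction. ∎

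Let $X,Y$ be spaces on subsets of $\omega$. Given sets $D_n\subseteq X\times Y$ and a point $(x,y)$, put
$$D=\{(n,u,v):(u,v)\in D_n\}.$$
A *selector* is an infinite subset of $D$ with at most one triple for each $n$. Let $\mathcal A$ be the family of selectors whose $u$-coordinates, listed in order of $n$, form a sequence converging to $x$. Define $\mathcal B$ in the same way from the $v$-coordinates and $y$.

**Lemma 9.** *If $X,Y$ are Fréchet and every $D_n$ is dense, then $\mathcal A,\mathcal B$ are not countably separated.*

*Proof.* Choose a sequence $x_n\to x$, with $x_n\ne x$ if $x$ is not isolated and $x_n=x$ otherwise. Choose $y_n\to y$ likewise. By density, there is an ultrafilter $\mathcal U_n$ on $D$ containing $\{n\}\times(D_n\cap O)$ for every neighbourhood $O$ of $(x_n,y_n)$. Fix a free ultrafilter $\mathcal V$ on $\omega$, and form the ultrafilter
$$\mathcal U=\{Z\subseteq D:\{n:Z\in\mathcal U_n\}\in\mathcal V\}.$$

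We claim that for any $Z_0\supseteq Z_1\supseteq\cdots$ in $\mathcal U$, some $a\in\mathcal A$ is almost contained in every $Z_k$. Choose $n_0<n_1<\cdots$ with $Z_k\in\mathcal U_{n_k}$, and let
$$T_k=\{u:(n_k,u,v)\in Z_k\text{ for some }v\}.$$
Then $x_{n_k}\in\overline{T_k}$. It suffices to find $k_0<k_1<\cdots$ and $u_j\in T_{k_j}$ with $u_j\to x$, since the corresponding triples form the required selector.

If $x$ is isolated, it belongs to every $T_k$. Otherwise, intersect each $T_k$ with an open neighbourhood of $x_{n_k}$ whose closure omits $x$. The point $x$ is still in the closure of $\bigcup_kT_k$, so a sequence from this union converges to $x$. It has only finitely many terms in each $T_k$, so a subsequence is as required. This proves the claim, and the same claim holds for $\mathcal B$.

Given sets $C_k$ $(k\in\omega)$, let $C_k'$ be whichever of $D\cap C_k$ and $D\setminus C_k$ lies in $\mathcal U$. By the claim, there are $a\in\mathcal A$ and $b\in\mathcal B$ that are both almost contained in every $C'_k$. No $C_k$ separates $(a,b)$. ∎

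**Proof of Theorem 3.** We use the following observation, valid for any topologies on $X$ and $Y$.

> $(\ddagger)$ Suppose $\mathcal A'\subseteq\mathcal A$ and $\mathcal B'\subseteq\mathcal B$ are not separated, and all their members are almost contained in $H=\{(n,u,v)\in D:u,v\le f(n)\}$. Then every neighbourhood $U\times W$ of $(x,y)$ meets $D_n\cap[0,f(n)]^2$ for infinitely many $n$.

Indeed, $\{(n,u,v)\in H:u\in U\}$ almost contains every member of $\mathcal A'$. So it meets some $b\in\mathcal B'$ in an infinite set, and almost all triples of $b$ have $v\in W$.

(a) By Lemmas 9 and 8, the ground-model families $\mathcal A,\mathcal B$ remain unseparated. Their members keep the defining convergence property, and are almost contained in $H$ because $f$ is dominating. Apply $(\ddagger)$.

(b) Fix names for countable Fréchet spaces $X,Y$, dense sets $D_n$, and a point $(x,y)$. For each nice name for a sequence $(C_k)$ of subsets of $\omega^3$, use Lemma 9 to choose nice names for $a\in\mathcal A$ and $b\in\mathcal B$ that no $C_k$ separates.

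Each of these names is a $P_\alpha$-name for some $\alpha<\kappa$. By the cardinal assumptions, for each $\alpha<\kappa$ there are fewer than $\kappa$ nice $P_\alpha$-names for reals. Closing off in $\omega_1$ steps gives $\delta<\kappa$ of cofinality $\omega_1$ such that the names chosen for $P_\delta$-names are again $P_\delta$-names. Their values form families $\mathcal A'\subseteq\mathcal A$ and $\mathcal B'\subseteq\mathcal B$ that belong to $V[G_\delta]$ and are not countably separated there.

By Lemma 8 applied to the rest of the iteration, $\mathcal A',\mathcal B'$ are not separated in $V[G]$. Hence $(\ddagger)$ applies to any function $f_{x,y}$ dominating $V[G_\delta]$. In $V[G]$, let $f$ eventually dominate the countably many functions $f_{x,y}$. Then $\bigcup_n\bigl(D_n\cap[0,f(n)]^2\bigr)$ is dense. ∎

## 6. Why the ground model matters

**Proof of Proposition 4.** In $V$, fix $\rho_0,\rho_1$ and the sets $L(x,y,n)$ of §2. The sets $\varphi_\beta^{-1}(0)$ and $\varphi_\beta^{-1}(1)$ of §4 form two $\subseteq^*$-increasing chains. Their traces on a wide set $W$ are not separated: for any $C$, one of $W\cap C$ and $W\setminus C$ is wide, and (G3) applies to it.

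Some permutation of $N$ makes all the countably many sets $L(x,y,n)$ wide. Move the chains by its inverse and reindex. We obtain $\subseteq^*$-increasing chains $(A^i_\beta)_{\beta<\kappa}$, with $A^0_\beta\cap A^1_\beta=\emptyset$, whose traces on each $L(x,y,n)$ are not separated. Nor are these traces countably separated, since one separator would work for cofinally many $\beta$. By Lemma 8 they remain unseparated in the extension, where we now work.

In $\kappa$ steps we build ideals $\mathcal J_i$ and families $\mathcal S_i$, for $i=0,1$. Initially $\mathcal J_i$ is the ideal of finite sets and $\mathcal S_i=\emptyset$. Each step adds at most one generator to $\mathcal J_i$ and at most one set to $\mathcal S_i$. We maintain two conditions.

1. Each member of $\mathcal S_i$ lies in some $A^i_\beta$ and meets every member of $\mathcal J_i$ finitely.
2. Each member of $\mathcal J_i$ meets every $A^i_\beta\cap E_n$ finitely.

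We handle each of the following $\kappa$ tasks once.

*A thin set $H$.* By regularity of $\kappa$, choose $\beta$ such that, for both $i$, every current member of $\mathcal S_i$ is almost contained in $A^i_\beta$. Add $H\setminus A^0_\beta$ to $\mathcal J_0$, and add $H\cap A^0_\beta$ to $\mathcal J_1$.

*A triple $(i,x,Z)$ with $Z\subseteq N$ and $x\in N\setminus Z$.* The current topology $\rho_i[\mathcal J_i]$ has weight less than $\kappa$. If $x$ has a neighbourhood $U$ such that $Z\cap U$ meets every $A^i_\beta$ finitely, add $Z\cap U$ to $\mathcal J_i$. Otherwise, by regularity of $\kappa$, a single $A^i_\beta$ meets $Z\cap U$ infinitely for every neighbourhood $U$ of $x$. As $\mathfrak p=\kappa$, some $S\subseteq Z\cap A^i_\beta$ converges to $x$ in the current topology. Add $S$ to $\mathcal S_i$.

Both conditions are preserved. The final topologies $\rho_i[\mathcal J_i]$ are Fréchet, by the second kind of task and condition 1. Since $\mathfrak b=\mathfrak c$, we can apply Lemma 6 to them and to the family of all $L(x,y,n)$. This gives zero-dimensional Fréchet refinements $\sigma_0,\sigma_1$.

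Let $x\in U\in\sigma_0$, $y\in W\in\sigma_1$, and $L=L(x,y,n)$. By condition 2 and Lemma 6,
$$L\cap A^0_\beta\subseteq^*U\quad\text{and}\quad L\cap A^1_\beta\subseteq^*W\qquad\text{for all }\beta.$$
The traces on $L$ are not separated, so $U\cap W\cap L\ne\emptyset$. Hence every $\Delta_n$ is dense. By the first kind of task, every thin set is the union of a $\sigma_0$-closed set and a $\sigma_1$-closed set. Apply Lemma 5. ∎

## References

1. N. Bannister and J. T. Moore, *Merging $\lim^1\mathbf A\ne0$ with other nonvanishing constructions*, arXiv:2607.03995 (2026).
2. S. Bardyla, F. Maesano and L. Zdomskyy, *Selective separability properties of Fréchet–Urysohn spaces and their products*, Fund. Math. 263 (2023), 271–299.
3. D. Barman and A. Dow, *Selective separability and SS$^+$*, Topology Proc. 37 (2011), 181–204.
4. D. Barman and A. Dow, *Proper forcing axiom and selective separability*, Topology Appl. 159 (2012), 806–813.
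5. A. Dow, *$\pi$-weight and the Fréchet–Urysohn property*, Topology Appl. 174 (2014), 56–61.
6. A. Dow, *Not OCA and products of Fréchet spaces*, arXiv:2507.01662 (2025).
7. K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
8. R. Laver, *Linear orders in $(\omega)^\omega$ under eventual dominance*, Logic Colloquium '78, North-Holland, 1979, 299–302.
9. S. Todorčević, *Analytic gaps*, Fund. Math. 150 (1996), 55–66.
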